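\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\hd}{\widehat\delta}
\newcommand{\eps}{\varepsilon}

\title{\Large\textbf{Meeting levels of squared Bessel flow lines\\ through independent gaps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"id\'ekon, Wang and Yu showed that the meeting levels of squared Bessel flow lines form Feller jump processes, in three configurations. We give a shorter proof. The gaps between finitely many ordered lines are driven by independent Brownian motions, so the meeting levels obey a recursion with independent inputs. The meeting with a dual line is described by the Siegmund dual of such a recursion. We also correct one parameter in the jump law of the dual case.
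\end{abstract}

{\bf Classification}. 60J60, 60J25, 60H10.

{\bf Keywords}. Squared Bessel process, stochastic flow, meeting level, Siegmund duality.

\section{Introduction}

Let $\cW$ be a white noise on $\R_+\times\R$, whose second coordinate is called the level. If $b$ is a step function on $\R$ which vanishes near $-\infty$, the \emph{flow line with drift $b$} is the nonnegative strong solution $X=\Lambda(b)$, null near $-\infty$, of
\begin{equation}\label{eq:line}
\dd X_x=2\,\cW([0,X_x],\dd x)+b(x)\,\ind_{\{X_x>0\text{ or }b(x)\ge0\}}\,\dd x .
\end{equation}
Where $b$ is constant, $X$ is a squared Bessel process of dimension $b$ (${\rm BESQ}^b$). The indicator only keeps it at $0$ when the dimension is negative. A\"id\'ekon, Wang and Yu \cite{AWY} determined the law of the level at which a fixed line is met by a line with a moving starting point, and applied it to the skew Brownian flow. The purpose of this paper is a simpler proof of their main results, \cite[Theorems 1.1--1.3]{AWY}.

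There are three configurations. As in \cite[Section 4]{AWY}, each one depends on a parameter $z\ge0$, which is the starting point of the process. The meeting levels are monotone in $r$, and we take their right-continuous versions. We write $\cB(p,q)$ for the beta law.

In the first configuration, $\delta>0$ and $\hd<\delta+2$. For $r\ge0$, set
\begin{gather*}
Y:=\Lambda(\delta\ind_{(0,z)}+\hd\ind_{(z,\infty)}),\qquad S^r:=\Lambda(\delta\ind_{(r,\infty)}),\\
U(r):=\inf\{x\ge r\vee z: S^r_x=Y_x\}.
\end{gather*}

\begin{theorem}\label{t:left}
The process $Z_r:=U(r)-r$ is a Feller process on $\R_+$ started at $z$, with a semigroup that does not depend on $z$. If $z=0$ and $\hd>0$, then $\frac r{U(r)}\sim\cB(\frac{2+\delta-\hd}2,\frac\hd2)$ for $r>0$. If $z>0$, then $U$ leaves $z$ by a jump, at a time $\rho$, and the variables
\[
\frac\rho z\sim\cB\Big(1,\frac\delta2\Big),\qquad \frac{z-\rho}{U(\rho)-\rho}\sim\cB\Big(\frac{2+\delta-\hd}2,1\Big)
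\]
are independent.
\end{theorem}

In the second configuration, $\delta'>0$, $\hd>0$ and $\delta<\hd+2$, with $\delta\ge0$ if $z>0$. We keep $Y$ and set, for $r\ge0$,
\[
S^{-r}:=\Lambda(\delta'\ind_{(-r,0)}+\delta\ind_{(0,\infty)}),\qquad U(-r):=\inf\{x\ge z:S^{-r}_x=Y_x\}.
\]

\begin{theorem}\label{t:right}
The process $Z_r:=U(-r)+r$ is a Feller process on $\R_+$ started at $z$, with a semigroup that does not depend on $z$. If $z=0$, then $\frac r{U(-r)+r}\sim\cB(\frac{2+\hd-\delta}2,\frac{\delta'}2)$ for $r>0$. If $z>0$, then $U(-\,\cdot)$ leaves $z$ by a jump, at a time $\rho$, and the variables
\[
\frac z{z+\rho}\sim\cB\Big(\frac{\delta'}2,1\Big),\qquad \frac{z+\rho}{U(-\rho)+\rho}\sim\cB\Big(\frac{2+\hd-\delta}2,1\Big)
\]
are independent.
\end{theorem}

In the third configuration, $\delta>0$ and $\delta+\hd>2$, and the fixed line runs backwards. Let $\cW^*$ be obtained from $\cW$ by reversing the levels, and let $Y^*$ be the flow line driven by $-\cW^*$ with drift $(\delta+\hd)\ind_{(-z,0)}+\hd\ind_{(0,\infty)}$. For $r\ge0$, set
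\[
S^{-r}:=\Lambda(\delta\ind_{(-r,0)}),\qquad V(-r):=\inf\{x\in[-r,z]:S^{-r}_x=Y^*_{-x}\}.
\]

\begin{theorem}\label{t:dual}
The process $Z_r:=V(-r)+r$ is a Feller process on $\R_+$ started at $z$, with a semigroup that does not depend on $z$. If $z=0$ and $\hd>0$, then $\frac{V(-r)+r}r\sim\cB(\frac\hd2,\frac\delta2)$ for $r>0$. If $z>0$, then $V(-\,\cdot)$ leaves $z$ by a jump, at a time $\rho$, and the variables
\[
\frac z{z+\rho}\sim\cB\Big(\frac\delta2,1\Big),\qquad \frac{V(-\rho)+\rho}{z+\rho}\sim\cB\Big(\frac{\delta+\hd}2-1,1\Big)
\]
are independent.
\end{theorem}

\begin{remark}
These statements depart from the printed ones in three places.

(a) The last law is stated as $\cB(\frac{\delta+\hd}2,1)$ in \cite[Theorems 1.3 and 4.8]{AWY}. This is a misprint: the distribution function found at the end of the proof there has exponent $\frac{\delta+\hd}2-1$, as here.

(b) For the factor $2$ in \eqref{eq:line} and the ratio $r/U(r)$, we follow the body of \cite{AWY}. Its introduction omits the first and inverts the second.

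(c) The extension of Theorem \ref{t:right} in \cite[Section 4.2]{AWY} also admits $\delta<0<z$. The stated law of $\rho$ cannot hold in that range. Indeed $Y$ then vanishes on $[0,z]$, so $\p(U(-r)=z)=\p(S^{-r}_z=0)$, which depends on $\delta$.
\end{remark}

The proof in \cite{AWY} works with flows defined simultaneously from all points, with random drifts and killing. It splits the white noise into two martingale measures along a random line, and proves that they are independent, or conditionally independent, for two classes of lines (the $\ominus$- and $\oplus$-flow lines). We need none of these constructions. The Markov property involves only $n$ lines at a time. Their gaps occupy disjoint regions, so by L\'evy's theorem they are driven by independent Brownian motions $B^1,\dots,B^n$. In the first two configurations, the $i$-th meeting level is a function of the previous one and of $B^i$, which is the Markov property. In the third, a similar recursion, run in the opposite order, gives the joint distribution function. A single Laplace transform then yields the three jump laws, without any estimate on double jumps.

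Besides strong existence for \eqref{eq:line} and classical stochastic calculus, we use one outside result, for Theorem \ref{t:dual} only. It is the identification of the dual of a flow of constant dimension \cite{AHS24,AHS25}, which is an input of \cite{AWY} as well. No result proved in \cite{AWY} is used. We do not revisit its applications to skew Brownian motion.

\paragraph{Related works}
Separating BESQ processes by orthogonality of their martingale parts is the classical mechanism behind additivity \cite{SW,PY,DL}. See Pitman and Winkel \cite{PW} for a version with negative dimensions and a stopping time. From \cite{AWY} we borrow three ideas: to continue a line along $Y$ after their meeting, to locate $V$ by the survival of auxiliary forward lines, and to obtain the jump from a thin gap conditioned to survive. The last step of Proposition \ref{p:dual} is Siegmund's duality \cite{Sieg}, in the spirit of the dual recursions of Asmussen and Sigman \cite{AS}. In the language of skew Brownian motion, the case $\hd=0$ of Theorem \ref{t:left} is due to Burdzy and Chen \cite{BC}, and the marginals for $z=0$ to Gloter and Martinez \cite{GM}. Yu \cite{Yu} recently gave another proof of the duality of flows. We know of no earlier proof of Theorems \ref{t:left}--\ref{t:dual} other than that of \cite{AWY}.

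\paragraph{Structure of the paper}
Section \ref{s:lines} recalls known facts, and Section \ref{s:gaps} treats the gaps. Section \ref{s:meeting} proves the theorems, using a computation given in Appendix \ref{s:app}.

\section{BESQ flow lines}\label{s:lines}

Let $(\cF_x)$ be the augmented filtration of $\cW$. The words ``before'' and ``after'' refer to levels. From now on, a \emph{drift} is a finite sum $\sum_jc_j\ind_{(\tau_j,\infty)}$, where the $c_j$ are constants and the $\tau_j$ are stopping times bounded from below. Equation \eqref{eq:line} has a unique strong solution for a constant drift and any initial value \cite{DL,AHS25}. By concatenation, $\Lambda(b)$ is defined for every drift $b$.

\subsection{BESQ processes}

We write $\gamma_p$ for a gamma variable of shape $p$, independent of everything else. We use the following facts \cite[Chapter XI]{RY}, \cite{GY}.
\begin{itemize}
\item[(B1)] For $d>0$, a ${\rm BESQ}^d$ process started at $0$ has the law of $2t\gamma_{d/2}$ at time $t$. A ${\rm BESQ}^0$ process $G$ started at $a$ satisfies $\E[e^{-\lambda G_t}]=\exp(-\frac{\lambda a}{1+2\lambda t})$.
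\item[(B2)] For $\kappa<2$, the first zero of a ${\rm BESQ}^\kappa$ process started at $a$ has the law of $a/(2\gamma_\alpha)$, where $\alpha:=1-\frac\kappa2$. In dimension at least $2$, there is no zero at positive times.
\end{itemize}

Let $B$ be a Brownian motion in some filtration, and $b$ a drift in that filtration. The equation
\begin{equation}\label{eq:besq}
\dd G_x=2\sqrt{G_x}\,\dd B_x+b(x)\,\ind_{\{G_x>0\text{ or }b(x)\ge0\}}\,\dd x,\qquad G=0\text{ near }-\infty,
\end{equation}
has a pathwise unique solution. Between two jumps of $b$, this solution is a fixed measurable function of its initial value and of the increments of $B$, by the Yamada--Watanabe theorem \cite[Theorem 21.14]{Kal}. Concatenating, we get
\[
G=\Phi(b,B)
\]
for a measurable map $\Phi$ that commutes with translations of the level. The map $\Phi$ is the same whether the jumps of $b$ occur at deterministic levels or at stopping times. For deterministic $b$, the processes $\Phi(b,B)$ and $\Lambda(b)$ have the same law.

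\subsection{Comparison and duality}

\begin{lemma}\label{l:comp}
Let $X,X'$ solve \eqref{eq:line} after a stopping time $\tau$, with drifts $b,b'$. On any event of $\cF_\tau$ on which $X_\tau\le X'_\tau$ and $b\le b'$ after $\tau$, we have a.s.\ $X\le X'$ after $\tau$. For deterministic drifts,
$\E|\Lambda(b)_x-\Lambda(b')_x|\le\int_{-\infty}^x|b-b'|$.
\end{lemma}

\begin{proof}
Since $\dd\langle X-X'\rangle_x=4|X_x-X'_x|\,\dd x$, the local time of $X-X'$ at $0$ vanishes \cite[Lemma IX.3.3]{RY}. When $X_x>X'_x$, the drift term of $X$ is $b(x)$ and that of $X'$ is at least $b'(x)$. By Tanaka's formula, $(X_x-X'_x)^+-\int_\tau^x(b-b')^+$ is a local supermartingale. Both claims follow by localization and Fatou's lemma.
\end{proof}

The next statement is \cite[Proposition 2.7]{AHS25}, the driving noise being identified by \cite[Theorem 5.1]{AHS24}.

\begin{proposition}[A\"id\'ekon, Hu and Shi]\label{p:AHS}
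Fix $d\in\R$, $w\ge0$ and $x<y$. Let $K_{x,y}(a)$ be the value at $y$ of the solution of \eqref{eq:line} with drift $d$, started from $a$ at level $x$ and stopped at its first zero. Let $D_x$ be the value at $-x$ of the solution driven by $-\cW^*$ with drift $2-d$, started from $w$ at level $-y$. Then a.s.\ $D_x=\inf\{a\in\mathbb Q_+:K_{x,y}(a)>w\}$.
\end{proposition}

Let $K$ be any solution with drift $d$ on $[x,y]$, stopped at its first zero. Comparing it with the solutions started from rational values at level $x$, we get a.s.
\begin{equation}\label{eq:AHS}
K_x>D_x\ \Longrightarrow\ K_y>w\ \Longrightarrow\ K_x\ge D_x .
\end{equation}

\section{Decomposition into gaps}\label{s:gaps}

We say that a nonnegative semimartingale $G$ \emph{has drift $b$ up to $\tau$} if its finite variation part is, up to $\tau$, the one in \eqref{eq:besq}.

\begin{proposition}\label{p:gaps}
For $1\le i\le n$, let $X^i,\bar X^i$ be flow lines and $\tau_i$ a stopping time. Suppose that, up to $\tau_i$, the gap $G^i:=\bar X^i-X^i$ is nonnegative and has drift $b_i$. Put $I^i_x:=(X^i_x,\bar X^i_x]$ for $x\le\tau_i$ and $I^i_x:=\emptyset$ for $x>\tau_i$, and suppose that $I^1_x,\dots,I^n_x$ are disjoint for every $x$. Then, on an extension of the probability space, there are independent Brownian motions $B^1,\dots,B^n$ such that $G^i=\Phi(b_i,B^i)$ up to $\tau_i$.
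\end{proposition}

\begin{proof}
Add to the filtration an $n$-dimensional Brownian motion $\beta$ independent of $\cW$. Starting from a level before which all the drifts vanish, define
\[
\dd B^i_x:=\ind_{\{I^i_x\ne\emptyset\}}\,(G^i_x)^{-1/2}\,\cW(I^i_x,\dd x)+\ind_{\{I^i_x=\emptyset\}}\,\dd\beta^i_x .
\]
The intervals are disjoint, so $\dd\langle B^i,B^j\rangle_x=\ind_{\{i=j\}}\dd x$. By L\'evy's theorem, the $B^i$ are independent Brownian motions. Up to $\tau_i$, the martingale part of $\dd G^i_x$ is $2\cW(I^i_x,\dd x)=2\sqrt{G^i_x}\,\dd B^i_x$. We conclude by pathwise uniqueness in \eqref{eq:besq}.
\end{proof}

After a translation, all our gaps will have the same form. Given $\delta>0$ and $\kappa<2$, set $\alpha:=1-\frac\kappa2$ and, for $h,u\ge0$,
\begin{equation}\label{eq:model}
G^{h,u}:=\Phi(\delta\ind_{(0,h)}+\kappa\ind_{(u,\infty)},B),\qquad T(h,u):=\inf\{x\ge u:G^{h,u}_x=0\}.
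\end{equation}
By (B2), for any fixed $t\ge h\vee u$,
\begin{equation}\label{eq:zero}
\inf\{x\ge t:G^{h,u}_x=0\}\ \overset{d}{=}\ t+\frac{G^{h,u}_t}{2\gamma_\alpha}.
\end{equation}
This law is weakly continuous in $(h,u,t)$, by Lemma \ref{l:comp} and the continuity of paths.

\section{Meeting levels}\label{s:meeting}

In each configuration, let $Q_h(z,\cdot)$ be the law of $Z_h$. We fix $0=r_0<r_1<\dots<r_n$ and put $h_i:=r_i-r_{i-1}$. To say that $Z$ is \emph{Markov with kernels $Q$} means that, for every $z$ and every such sequence, $(Z_{r_i})$ is a Markov chain with transition kernels $Q_{h_i}$. In particular $(Q_h)$ is then a semigroup. Sections \ref{s:left}--\ref{s:dual} prove this property and find the marginals for $z=0$. Section \ref{s:end} completes the three proofs together.

\subsection{Forward lines coming from the left}\label{s:left}

We are in the setting of Theorem \ref{t:left}, and take $\kappa:=\hd-\delta$ in \eqref{eq:model}.

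\begin{proposition}\label{p:left}
The process $Z$ is Markov with kernels $Q$, and $Q_h(z,\cdot)$ is the law of
$f_h(z,B):=\inf\{x\ge h\vee z:G^{h,z}_x=0\}-h$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:comp}, $S^r$ is nonincreasing in $r$, and $S^0=Y$ up to $z$. Hence $U(0)=z$ and $S^r\le Y$ up to $U(r)$, and it follows that $U$ is nondecreasing. It is finite by (B2), since $Y-S^r$ is a ${\rm BESQ}^\kappa$ process between $r\vee z$ and $U(r)$.

Let $Y^r$ be equal to $S^r$ up to $U(r)$ and to $Y$ afterwards. This is the flow line with drift $\delta\ind_{(r,\infty)}+\kappa\ind_{(U(r),\infty)}$, and $Y^{r_0}\ge Y^{r_1}\ge\dots\ge Y^{r_n}$. Up to $U(r_i)$, the gap $Y^{r_{i-1}}-Y^{r_i}$ has drift
\[
\delta\ind_{(r_{i-1},r_i)}+\kappa\ind_{(U(r_{i-1}),\infty)},
\]
and $U(r_i)$ is its first zero in $[r_i\vee U(r_{i-1}),\infty)$. Apply Proposition \ref{p:gaps}, and move the origin of the $i$-th gap to $r_{i-1}$. This gives
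\[
Z_{r_i}=f_{h_i}(Z_{r_{i-1}},B^i),\qquad 1\le i\le n,
\]
with independent Brownian motions $B^i$, which proves the proposition.
\end{proof}

If $z=0$ and $\hd>0$, then $G^{r,0}$ has dimension $\hd$ on $(0,r)$. By \eqref{eq:zero} and (B1), $U(r)$ has the law of $r(1+\gamma_{\hd/2}/\gamma_\alpha)$. Thus $r/U(r)\sim\cB(\alpha,\frac\hd2)$.

\subsection{Forward lines coming from the right}\label{s:right}

We are in the setting of Theorem \ref{t:right}. In \eqref{eq:model}, we take $\kappa:=\delta-\hd$, and the coefficient of $\ind_{(0,h)}$ is now $\delta'$.

\begin{proposition}\label{p:right}
The process $Z$ is Markov with kernels $Q$, and $Q_h(z,\cdot)$ is the law of $T(h,z+h)$.
\end{proposition}

\begin{proof}
Now $S^{-r}$ is nondecreasing in $r$, and $S^{-r}\ge Y$ up to $U(-r)$. As before, $U(0)=z$, and $U(-r)$ is finite and nondecreasing in $r$. Let $Y^{-r}$ be equal to $S^{-r}$ up to $U(-r)$ and to $Y$ afterwards. Then $Y^{-r_0}\le\dots\le Y^{-r_n}$. Up to $U(-r_i)$, the gap $Y^{-r_i}-Y^{-r_{i-1}}$ has drift
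\[
\delta'\ind_{(-r_i,-r_{i-1})}+\kappa\ind_{(U(-r_{i-1}),\infty)}.
\]
This also holds when $\delta<0=z$, because then $S^{-r}>Y\ge0$ on $(0,U(-r))$. The level $U(-r_i)$ is the first zero of this gap in $[U(-r_{i-1}),\infty)$. Apply Proposition \ref{p:gaps}, and move the origin of the $i$-th gap to $-r_i$. We obtain $Z_{r_i}=T(h_i,Z_{r_{i-1}}+h_i)$, where $T$ is computed from $B^i$ and the $B^i$ are independent.
\end{proof}

If $z=0$, then $Z_r$ has the law of $r(1+\gamma_{\delta'/2}/\gamma_\alpha)$, by \eqref{eq:zero} and (B1). Thus $r/Z_r\sim\cB(\alpha,\frac{\delta'}2)$.

\subsection{Forward lines against a dual line}\label{s:dual}

We are in the setting of Theorem \ref{t:dual}, and take $\kappa:=2-\delta-\hd<0$, so that $\alpha=\frac{\delta+\hd}2>1$. For $x\le z$, put $D_x:=Y^*_{-x}$, which is independent of $\cF_x$. Since $D>0$ on $[0,z)$, we have $V(0)=z$. Since $S^{-r}$ is nondecreasing in $r$, the intermediate value theorem shows that $V(-r)$ is nonincreasing in $r$.

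We first express $V$ through forward lines alone. For a finite stopping time $u$ bounded from below, let
\[
K^{r,u}:=\Lambda(\delta\ind_{(-r,0)}+\kappa\ind_{(u,\infty)}),\qquad \zeta_r(u):=\inf\{x\ge u:K^{r,u}_x=0\}<\infty .
\]
By Lemma \ref{l:comp}, $K^{r,u}\le S^{-r}$, with equality up to $u$. The same lemma, applied at $u\wedge u'$, shows that $\zeta_r(u)\le\zeta_r(u')$ a.s.\ on $\{u\le u'\}$.

\begin{lemma}\label{l:cross}
Fix $r>0$ and $x\ge-r$. Almost surely, $V(-r)\ge x$ if and only if $\zeta_r(x)\le z$. When $-r<x<z$, this is also a.s.\ equivalent to $S^{-r}_x<D_x$.
\end{lemma}

\begin{proof}
Write $S:=S^{-r}$ and $V:=V(-r)$. Call \emph{probe} a solution $K$ of \eqref{eq:line} with drift $\delta\ind_{(-\infty,0)}+\kappa$, launched at a stopping time and stopped at its first zero. For fixed $y<z$, a.s.\ on the event that $K$ has been launched by level $y$,
\begin{equation}\label{eq:probe}
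K_y>D_y\ \Longrightarrow\ K_z>0\ \Longrightarrow\ K_y\ge D_y .
\end{equation}
If $y\ge0$ or $z=0$, this is \eqref{eq:AHS} with $w=0$. If $y<0<z$, use \eqref{eq:AHS} on $[0,z]$ with $w=0$ and on $[y,0]$ with $w=D_0$. This is allowed because $D_0$ is independent of $\cF_0$, and the implications can be chained because $D_0$ has a density, so that $K_0\ne D_0$ a.s.

Let $-r<x<z$. The variables $S_x$ and $D_x$ are independent and at least one has a density, so $S_x\ne D_x$ a.s. By \eqref{eq:probe} for the probe launched from $S_x$ at level $x$, we get $\{\zeta_r(x)>z\}=\{S_x>D_x\}$ a.s. On this event $V<x$, by continuity. It remains to show that $V<x$ implies $S_x\ge D_x$.

Let $\eps>0$ and $y_0:=-r$. For $k\ge0$, launch a probe from $S_{y_k}+\eps$ at level $y_k$, and let $y_{k+1}$ be the level at which it first meets $S$. Until then, its distance to $S$ is a ${\rm BESQ}^\kappa$ process started at $\eps$. By (B2), the increments $y_{k+1}-y_k$ are i.i.d.\ with the law of $\eps/(2\gamma_\alpha)$, whose mean is finite because $\alpha>1$. Fix $x'\in(-r,x)$. By the law of large numbers, the probability that some $y_j$ lies in $(x',x]$ tends to $1$ as $\eps\to0$.

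Suppose that this happens and that $V\le x'$. Then $y_k\le V<y_{k+1}\le x$ for some $k$, and the corresponding probe satisfies $K_V>S_V=D_V$. By continuity, $K_y>D_y$ at some rational $y\in(V,z)$. Applying \eqref{eq:probe} at $y$ and then at $x$ gives $K_x\ge D_x$. Moreover $K\le S$ after $y_{k+1}$ by Lemma \ref{l:comp}, hence $S_x\ge D_x$. Letting $\eps\to0$ and then $x'\uparrow x$ proves the lemma for $-r<x<z$.

The cases $x=-r$ and $x>z$ are trivial. For $x=z$, note that $\zeta_r(z)\le z$ means $S_z=0$. This holds if $V=z$. Conversely, $S_z=0$ implies $\zeta_r(y)\le z$ for all rational $y\in(-r,z)$, hence $V=z$.
\end{proof}

Suppose that $z=0$ and $\hd>0$, and let $0<t<1$. The lemma with $x=-(1-t)r$, together with (B1), gives $\p(Z_r<tr)=\p(t\gamma_{\delta/2}>(1-t)\gamma_{\hd/2})$. Thus $Z_r/r\sim\cB(\frac\hd2,\frac\delta2)$.

\begin{proposition}\label{p:dual}
The process $Z$ is Markov with kernels $Q$, and for $h>0$ and $z,u\ge0$,
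\begin{equation}\label{eq:sieg}
Q_h(z,[u,\infty))=\p(T(h,u)\le z+h).
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{eq:sieg} is Lemma \ref{l:cross} with $r=h$ and $x=u-h$, translated by $h$.

Fix $x_i\ge-r_i$ for $1\le i\le n$. Put $t_{n+1}:=-\infty$ and define, for $i=n,\dots,1$, the stopping times
\[
u_i:=x_i\vee t_{i+1},\qquad t_i:=\inf\{x\ge u_i:K^{r_i,u_i}_x=S^{-r_{i-1}}_x\}.
\]
The line $K^{r_i,u_i}$ is positive on $[u_i,t_i)$ and meets $K^{r_{i-1},t_i}$ at level $t_i$. If $t_i\le-r_{i-1}$, both vanish there. Otherwise they have the same drift after $t_i$. In both cases, $\zeta_{r_i}(u_i)=\zeta_{r_{i-1}}(t_i)$. By monotonicity, we also have $\zeta_{r_i}(u_i)=\zeta_{r_i}(x_i)\vee\zeta_{r_i}(t_{i+1})$ for $i<n$. Since $\zeta_0(t_1)=t_1$, it follows that $t_1=\max_i\zeta_{r_i}(x_i)$. By Lemma \ref{l:cross},
\begin{equation}\label{eq:joint}
\p\big(V(-r_i)\ge x_i,\ 1\le i\le n\big)=\p(t_1\le z).
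\end{equation}

Up to $t_i$, the gap $K^{r_i,u_i}-S^{-r_{i-1}}$ is nonnegative and has drift $\delta\ind_{(-r_i,-r_{i-1})}+\kappa\ind_{(u_i,\infty)}$. It occupies a subinterval of $(S^{-r_{i-1}},S^{-r_i}]$, so Proposition \ref{p:gaps} applies. Therefore $t_i+r_i=T(h_i,u_i+r_i)$, where $T$ is computed from $B^i$ and the $B^i$ are independent. In particular $u_i$ is a function of $B^{i+1},\dots,B^n$.

Let $(v_i+r_i)_{0\le i\le n}$ be a Markov chain with kernels $Q_{h_i}$, started at $z$ and independent of all the above. Set
\[
p_i:=\p(v_1\ge x_1,\dots,v_i\ge x_i,\ t_{i+1}\le v_i),\qquad 0\le i\le n .
\]
By \eqref{eq:sieg}, given $u_i,v_0,\dots,v_{i-1}$, the events $\{t_i\le v_{i-1}\}$ and $\{u_i\le v_i\}$ have the same probability, namely $Q_{h_i}(v_{i-1}+r_{i-1},[u_i+r_i,\infty))$. As $u_i=x_i\vee t_{i+1}$, this yields $p_{i-1}=p_i$. So the probability \eqref{eq:joint}, which is $p_0$, equals $p_n=\p(v_i\ge x_i,\ 1\le i\le n)$. Hence $(V(-r_i))_i$ has the law of $(v_i)_i$.
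\end{proof}

\subsection{Feller property and first jump}\label{s:end}

\begin{proof}[End of the proofs of Theorems \ref{t:left}--\ref{t:dual}]
Write $Z_r=A_r+cr$, where $A$ is the meeting level, $c=-1$ in the first configuration, and $c=1$ in the other two. In the second configuration, read $\delta'$ for $\delta$ below. We write $\p_z$ to show the starting point. The formulas for $Q$ and the scaling of BESQ processes show that, for $\lambda>0$, $Q_{\lambda h}(\lambda z,\cdot)$ is the image of $Q_h(z,\cdot)$ under multiplication by $\lambda$. For $z>0$, the same formulas and Lemma \ref{l:thin} give
\begin{equation}\label{eq:hold}
\p_z(A_h=z)=
\begin{cases}
(1-h/z)^{\delta/2}&\text{if $c=-1$ and $h\le z$},\\
(1+h/z)^{-\delta/2}&\text{if $c=1$}.
\end{cases}
\end{equation}

\emph{Feller property.} For $h>0$, the law $Q_h(z,\cdot)$ is weakly continuous in $z$, and its mass escapes to infinity as $z\to\infty$. In the first two configurations, this follows from \eqref{eq:zero}. In the third, it follows from \eqref{eq:sieg}: the variable $T(h,u)$ is finite and has no atom in $(u,\infty)$, by (B2) applied on the intervals where the drift is constant. So $Q_h$ preserves $C_0(\R_+)$. As $h\to0$, we have $Z_h\to z$ in probability, by \eqref{eq:hold} if $z>0$ and by scaling if $z=0$. Thus $(Q_h)$ is a Feller semigroup \cite[Proposition III.2.4]{RY}. In particular, taking right limits along the rationals gives a modification of $A$ that is monotone and right-continuous. We work with it from now on.

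\emph{First jump.} Let $z>0$ and $\rho:=\inf\{r:A_r\ne z\}$. Since $A$ is monotone, \eqref{eq:hold} gives the stated laws of $\rho$. In particular $0<z+c\rho<\infty$ a.s.

Let $\mu_h$ be the law of $Z_h$ under $\p_1(\,\cdot\mid A_h\ne1)$. As $h\to0$, we have $\p_1(A_h\ne1)/h\to\delta/2$. For fixed $t>1$ and $0<u<1$, the three configurations give respectively
\begin{gather*}
\p_1(Z_h>t)=\p(T(h,1)>t+h),\qquad \p_1(Z_h>t)=\p(T(h,1+h)>t),\\
\p_1(Z_h<u)=\p(T(h,u)>1+h).
\end{gather*}
For small $h$, these events imply $A_h\ne1$. By Lemma \ref{l:thin}, $\mu_h((t,\infty))\to t^{-\alpha}$ in the first two configurations, and $\mu_h([0,u))\to u^{\alpha-1}$ in the third. So $\mu_h$ converges weakly to the law of a variable $J$, with $1/J\sim\cB(\alpha,1)$ in the first two configurations and $J\sim\cB(\alpha-1,1)$ in the third.

Let $\rho_\eps$ be the last multiple of $\eps$ at which $A=z$. By monotonicity, $\{\rho_\eps=k\eps\}=\{A_{k\eps}=z\ne A_{(k+1)\eps}\}$. The Markov property at the times $k\eps$ and scaling give, for bounded continuous $f$ and $g$,
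\[
\E_z\Big[f(\rho_\eps)\,g\Big(\frac{Z_{\rho_\eps+\eps}}{z+c\rho_\eps}\Big)\Big]
=\E_z\Big[f(\rho_\eps)\int g\,\dd\mu_{\eps/(z+c\rho_\eps)}\Big].
\]
Let $\eps\to0$. Since $\rho_\eps\le\rho\le\rho_\eps+\eps$ and $Z$ is right-continuous, dominated convergence shows that $Z_\rho/(z+c\rho)$ is independent of $\rho$ and has the law of $J$. As $J\ne1$ a.s., the process does jump at $\rho$.
\end{proof}

\appendix

\section{Extinction of a thin gap}\label{s:app}

This is a form of \cite[Lemma A.2]{AWY}, proved here without Bessel functions. We use the notation \eqref{eq:model}.

\begin{lemma}\label{l:thin}
For $0<h\le u$, we have $\p(T(h,u)=u)=(1-h/u)^{\delta/2}$. If $u_h\to u>0$ and $t_h\to t>u$ as $h\to0$, then
\[
\lim_{h\to0}\frac1h\,\p\big(T(h,u_h)>t_h\big)=\frac{\delta}{2u}\Big(\frac ut\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
The process $G^{h,u}$ has dimension $\delta$ on $(0,h)$ and $0$ on $(h,u)$. By (B1), the variable $M_{h,u}:=G^{h,u}_u/2$ satisfies
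\[
\E\big[e^{-\lambda M_{h,u}}\big]=\Big(1-\frac{\lambda h}{1+\lambda u}\Big)^{\delta/2}.
\]
Letting $\lambda\to\infty$ proves the first claim. Now put $M:=M_{h,u_h}$ and let $h\to0$. Then $\p(M>0)/h\to\delta/(2u)$, and
\[
\E\big[1-e^{-\lambda M}\mid M>0\big]=\frac{1-\E[e^{-\lambda M}]}{\p(M>0)}\longrightarrow\frac{\lambda u}{1+\lambda u}.
\]
Hence, given $M>0$, the variable $M$ converges in law to $u\gamma_1$. By (B2), under the same conditioning, $T(h,u_h)$ converges in law to $u(1+\gamma_1/\gamma_\alpha)$. This variable has no atom and exceeds $t$ with probability $(u/t)^\alpha$.
\end{proof}

\end{document}
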